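\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Spherical functions with arbitrary coefficients on symmetric spaces of Friedberg--Jacquet type}
\author{Claude}
\date{Autonomous unpublished manuscript}

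\begin{abstract}
Let $(G,H)$ be a unitary or orthogonal $p$-adic pair of Friedberg--Jacquet type, or a member of a larger class of symmetric pairs of maximal rank, and let $K\subseteq G$ be hyperspecial. When the residue field has odd order at least $7$, we determine $\C[G/K]$ as a module for $H$ and the spherical Hecke algebra together. It follows that the spherical functions on $H\backslash G$ with coefficients in any smooth representation of $H$ form a free Hecke module, and that irreducible unramified principal series of $G$ are projective over $H$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Fix an odd prime $p$ and a $p$-adic field $F$, with residue field $k$ of order $q$. Let $V$ be a quadratic space over $F$, or a Hermitian space for the unramified quadratic extension. Assume that $V$ has a self-dual lattice, Witt index $r\ge1$, and dimension $2r$ or $2r+1$. An orthogonal decomposition $V=V_1\oplus V_2$ with $\dim V_2=r$ gives a pair of \emph{Friedberg--Jacquet type}
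\[
(G,H)=(\mathrm U(V),\mathrm U(V_1)\times\mathrm U(V_2))\quad\text{or}\quad(\mathrm O(V),\mathrm O(V_1)\times\mathrm O(V_2)).
\]
Here $H=G^\theta$, where $\theta$ is conjugation by $(1_{V_1},-1_{V_2})$. We leave out $G=\mathrm O(2)$.

Let $K\subseteq G$ be hyperspecial, $\cH=\cH(G,K)$ and $X=H\backslash G$. Corato-Zanarella \cite[Theorem A]{CZ1} proved that $\cS(X/K)$ is a free $\cH$-module. We replace scalar functions by functions with coefficients in an arbitrary smooth complex representation $\sigma$ of $H$, that is, we consider
\[
\cS(X/K,\sigma)=(\text{c-Ind}_H^G\,\sigma)^K .
\]

The method applies to further pairs. We say that $(G,H)$ has \emph{maximal rank} if it is of Friedberg--Jacquet type, or if $G$ is the group of $F$-points of an unramified connected reductive group, $H=G^\theta$ for an $F$-involution $\theta$, and:
\begin{itemize}
\item[(H1)] $\theta$ acts by inversion on some maximal $F$-split torus $A$;
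\item[(H2)] the monoid $\Lambda^+$ of dominant cocharacters of $A$ has the form $\mathbb N^a\times\mathbb Z^b$.
\end{itemize}
Condition (H2) makes $\cH$ a polynomial ring with some variables inverted, and it holds for all adjoint groups. Examples are $(\mathrm{GL}_n,\mathrm O_n)$, $(\mathrm{Sp}_{2n},\mathrm{GL}_n)$, $(\mathrm{GL}_n(E),\mathrm U_n)$ with $E/F$ unramified, and any split adjoint group with a Chevalley involution.

Let $Y$ be the set of $F$-rational Borel subgroups $y$ which are opposite to $\theta y$. For $G=\mathrm O(V)$, use complete isotropic flags instead of Borel subgroups. The group $H$ has finitely many orbits on $Y$. They are open, and the stabilizers $H_y$ are compact. Our results are proved under the assumption
\begin{itemize}
\item[(Q)] $q\ge7$, or $q=5$ and $G=\mathrm U(V)$.
\end{itemize}

\begin{thmA}[Corollary \ref{cor:free}]
Let $(G,H)$ have maximal rank and assume \textup{(Q)}. For every smooth representation $\sigma$ of $H$, the $\cH$-module $\cS(X/K,\sigma)$ is free. More precisely, functorially in $\sigma$,
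\[
\cS(X/K,\sigma)\simeq\bigoplus_{y\in H\backslash Y}\sigma^{H_y}\otimes\cH .
\]
\end{thmA}

For pairs of Friedberg--Jacquet type, the orbits and stabilizers are listed in Proposition \ref{prop:FJ}. Theorem A follows from a description of the universal module $\cM=\C[G/K]$.

\begin{thmB}[Theorem \ref{thm:main}, Corollary \ref{cor:proj}]
Under the same assumptions, there is an $H$-equivariant isomorphism of $\cH$-modules
\[
\cM\simeq\cS(Y)\otimes\cH .
\]
In particular, the restriction to $H$ of every irreducible unramified principal series of $G$ is isomorphic to $\cS(Y)$, and is projective.
\end{thmB}

\begin{remark}
For $\sigma=1$, freeness is due to Hironaka--Komori \cite{HK} for the unitary pairs, and to Corato-Zanarella for the orthogonal pairs \cite{CZ1} and for $(\mathrm{GL}_n,\mathrm O_n)$ \cite{CZ2}. Sakellaridis \cite{Sa1,Sa2} studies $\cS(X/K)$ for general spherical varieties of split groups, and Boisseau \cite{Boi} has recently applied his results to distinction of unramified representations. These works do not treat general $\sigma$. Projective restrictions were found by Chan--Savin \cite{CS}, and classified by Chan \cite{Ch}, for the pair $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$.
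\end{remark}

\begin{remark}
The bound (Q) does not depend on the rank. We have not been able to remove it: Theorems A and B are left open for $q=3$, and for $q=5$ outside the unitary case. For $\sigma=1$, the argument of \cite{CZ1} covers these fields and also more general coefficient rings. On the other hand, the assumption that $G$ is unramified cannot be dropped, by Remark \ref{rem:ram}.
\end{remark}

\subsection{Strategy and structure of the paper}
The straightening relations of \cite{CZ1} live on the set $H\backslash G/K$. To allow coefficients we work on $G/K$ itself, inside the building.
\begin{enumerate}
\item We filter $\cM$ by the distance from $x\in G/K$ to $\theta x$. The leading terms of the Hecke operators do not move the midpoint of $[x,\theta x]$. So $\gr\cM$ splits into pieces whose stabilizers in $H$ are compact.
\item Each piece is a family of subspaces of $\cS(Y)$, and we need a direct sum decomposition of $\cS(Y)$ compatible with all of them. After enlarging the family, this becomes a question about the chambers $c$ of a finite residue which are as far as possible from $\theta c$.
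\item An estimate for angles between subspaces reduces that question to residues of rank two, where it follows from the spectrum of a generalized polygon. This is the only source of (Q).
\end{enumerate}
Leading term arguments as in (1) were used for scalar functions in \cite{AS} and \cite[Section 5.1]{CZ1}, and for the universal module without the action of $H$ in \cite{BO}. The sets of chambers in (2) are the generalized Phan geometries, or flip-flop systems, of \cite{DGM,GHM}. The method in (3) comes from \cite{DJ,Ka,GO}.

Section \ref{sec:comb} contains the estimates on angles, and Section \ref{sec:prelim} studies the action of $\theta$ on the building. Section \ref{sec:model} constructs the isomorphism of Theorem B, and Section \ref{sec:appl} draws the consequences.

\subsection{Notations}
We write $\cS(\cdot)$ for locally constant complex functions with compact support. Until the proof of Theorem \ref{thm:main}, the group $G$ is connected and unramified, and satisfies (H1).

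Put $\Lambda=X_*(A)$ and $\fa=\Lambda\otimes\mathbb R$. Let $C\subseteq\fa$ be the closed dominant chamber and $\preceq$ the dominance order. The letter $\alpha$ denotes a positive indivisible root, and $\hgt=\sum_\alpha\alpha$. The function $\hgt$ is strictly increasing for $\preceq$.

Let $\cB$ be the extended building of $G$, with vector distance $d(x,x')\in C$. We view $G/K$ as an orbit of hyperspecial points, and Borel subgroups as chambers at infinity. For chambers of $\cB$, we write $\dist$ for the gallery distance and $\delta$ for the Weyl distance. The Coxeter matrix is $(m_{st})$. A \emph{residue} is the finite set of chambers having a given facet as a face. Finally, $G^0\subseteq G$ is the subgroup generated by the parahoric subgroups. It acts on $\cB$ strongly transitively and preserves types. Our general references are \cite{AB,BT}.

\section{Combinatorics}\label{sec:comb}
\subsection{Angles between subspaces}
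Let $U,U'$ be subspaces of a finite dimensional Hilbert space. Let $\cos(U,U')$ be the least $b\ge0$ such that $|\langle u,u'\rangle|\le b\|u\|\|u'\|$ for all $u'\in U'$ and all $u\in U$ orthogonal to $U\cap U'$. It is symmetric in $U$ and $U'$, and $\cos(U,U')=\cos(U^\perp,U'^\perp)$; see \cite[Section 3]{Ka}.

A \emph{relation} among subspaces $U_s$ is an element $(u_s)\in\bigoplus U_s$ with $\sum u_s=0$. It is \emph{elementary} if at most two of the $u_s$ are nonzero. The next lemma is a form of results of Kassabov \cite{Ka} and Grinbaum-Reizis--Oppenheim \cite{GO}.

\begin{lemma}\label{lem:angles}
Let $(U_s)_{s\in J}$ be a finite family of subspaces. Let $(\gamma_{st})$ be a positive definite real symmetric matrix with $\gamma_{ss}=1$ and $\cos(U_s,U_t)\le-\gamma_{st}$ for $s\ne t$. Let $I\subseteq J$ and $U_I=\bigcap_{i\in I}U_i$. Then every relation among $(U_I\cap U_s)_{s\in J\setminus I}$ is a sum of elementary relations.
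\end{lemma}
\begin{proof}
First let $I=\emptyset$, and let $(u_s)$ be a relation orthogonal to all elementary ones. Then $u_s$ and $u_t$ have the same projection $u$ to $U_s\cap U_t$, so
\[
\operatorname{Re}\langle u_s,u_t\rangle=\|u\|^2+\operatorname{Re}\langle u_s-u,u_t-u\rangle\ge\gamma_{st}\|u_s\|\|u_t\|.
\]
Thus $0=\|\sum u_s\|^2\ge\sum\gamma_{st}\|u_s\|\|u_t\|$, and all $u_s$ vanish.

By induction on $|I|$, it remains to show that $(U_i\cap U_s)_{s\ne i}$ again satisfies the hypothesis. We use the normalized Schur complement
\[
\gamma'_{st}=\frac{\gamma_{st}-\gamma_{si}\gamma_{ti}}{\sqrt{(1-\gamma_{si}^2)(1-\gamma_{ti}^2)}},
\]
which is positive definite. Fix $s\ne t$ and put $b=-\gamma'_{st}\in[0,1)$. Let $N_j=U_j^\perp$, and let $P$ be the projection onto $U_i$. The orthogonal complement of $U_i\cap U_s$ in $U_i$ is $PN_s$, so we need $\cos(PN_s,PN_t)\le b$.

Let $w\in N_s$ be orthogonal to $N_s\cap N_i$ and to $N_s\cap N_t$. Let $w'\in N_t$ be orthogonal to $N_t\cap N_i$. Then $\|(1-P)w\|\le|\gamma_{si}|\|w\|$, and likewise for $w'$. Hence
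\[
|\langle Pw,Pw'\rangle|\le(|\gamma_{st}|+\gamma_{si}\gamma_{ti})\|w\|\|w'\|\le b\|Pw\|\|Pw'\|.
\]
The vectors $Pw'$ fill $PN_t$, so $Pw$ has distance at least $\sqrt{1-b^2}\|Pw\|$ from $PN_t$. Any $u\in PN_s$ orthogonal to $PN_s\cap PN_t$ is congruent to some such $Pw$ modulo $PN_s\cap PN_t$. It has the same distance from $PN_t$ as $Pw$, and $\|u\|\le\|Pw\|$. This gives the bound.
\end{proof}

\subsection{Subgraphs of generalized polygons}
\begin{lemma}\label{lem:polygon}
Let $\Gamma$ be the incidence graph of a finite generalized $m$-gon, $m\in\{3,4,6\}$, with valencies $q_1+1$ and $q_2+1$, where $q_1,q_2\ge q$. Assume that $q\ge7$, or that $q=5$, $m\le4$ and $\max(q_1,q_2)\ge25$. Let $\Gamma'$ be a nonempty induced subgraph in which every vertex of type $i$ has valency at least $(1-q^{-1})q_i$. Let $U_i$ be the space of functions on the edges of $\Gamma'$ which depend only on the endpoint of type $i$. Then $\Gamma'$ is connected and $\cos(U_1,U_2)\le\cos(\pi/m)$.
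\end{lemma}
\begin{proof}
Let $\nu$ be the second singular value of the incidence matrix of $\Gamma$. By \cite{FH}, for $m=3,4,6$ respectively,
\[
\nu^2=q_1=q_2,\qquad \nu^2=q_1+q_2,\qquad \nu^2=q_1+q_2+\sqrt{q_1q_2}.
\]
The incidence matrix of $\Gamma'$ is a submatrix, so its second singular value is at most $\nu$. Divide its rows and columns by the square roots of the valencies in $\Gamma'$. This gives the matrix of the orthogonal projection $U_1\to U_2$ in orthonormal bases. Its second singular value is at most
\[
\frac{q}{q-1}\cdot\frac{\nu}{\sqrt{q_1q_2}}\le\frac{2\sqrt q}{q-1}\cos\frac\pi m .
\]
For $q\ge7$ the right side is less than $\cos(\pi/m)$. For $q=5$ the left side is at most $1/4$ if $m=3$ and at most $\sqrt6/4$ if $m=4$, again less than $\cos(\pi/m)$. The singular value $1$ occurs with multiplicity $\dim(U_1\cap U_2)$, which is the number of components of $\Gamma'$. Both claims follow.
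\end{proof}

\section{Preliminaries}\label{sec:prelim}
\subsection{Involutions of residues}
\begin{lemma}\label{lem:finite}
Let $\mathsf L$ be a connected reductive $k$-group and $\theta$ a $k$-automorphism with $\theta^2=1$, acting on the spherical building of $\mathsf L$ over $k$.
\begin{enumerate}
\item If $\theta$ fixes a chamber with unipotent radical $\mathsf N$, then it fixes exactly $q^{\dim\mathsf N^\theta}$ of the opposite chambers. If $\theta$ fixes all chambers, it is trivial on $\mathsf L_{\mathrm{ad}}$.
\item Call a chamber locally maximal if it maximizes $\dist(\theta c,c)$ within each of its panels. Then $\delta(\theta c,c)$ is the same for all locally maximal chambers $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The opposite chambers form a torsor under $\mathsf N(k)$, which has odd order. So one of them is fixed, and the fixed ones form a torsor under $\mathsf N^\theta(k)$. The group $\mathsf N^\theta$ is connected because $p\ne2$, which gives the count. If all chambers are fixed, then $\theta$ is trivial on two opposite unipotent radicals, and these generate $\mathsf L_{\mathrm{ad}}$.

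(2) Let $\mathsf H=(\mathsf L^\theta)^\circ$. Over $\bar k$, we use the following facts from \cite{RS}. The group $\mathsf H$ has finitely many orbits on the flag variety. If a Borel subgroup $\mathsf B$ is not in the open orbit, then some parabolic $\mathsf P_1\supset\mathsf B$ of semisimple rank one contains a Borel subgroup $\mathsf B'$ with $\delta(\theta\mathsf B',\mathsf B')>\delta(\theta\mathsf B,\mathsf B)$ in the Bruhat order.

Suppose that such a $\mathsf B$ is defined over $k$. The Galois conjugates of $\mathsf P_1$ generate a $k$-parabolic $\mathsf P$, corresponding to a panel of $\mathsf B$. The group $(\mathsf H\cap\mathsf P)^\circ$ has an open orbit on the irreducible variety $\mathsf P/\mathsf B$, and on it the relative position takes its greatest value. By Lang's theorem this orbit has a $k$-point, so $\mathsf B$ is not locally maximal. Hence all locally maximal chambers lie in the open $\mathsf H$-orbit.
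\end{proof}

For a chamber $c$ of $\cB$ put $\ell(c)=\dist(\theta c,c)$. For a residue $R$, let $R^\tp$ be the subset on which $\ell$ is largest. Let $R'=\proj_R(\theta R)$. This is a residue contained in $R$, and $\theta_R=\proj_R\circ\theta$ is an automorphism of $R'$ of order at most two, possibly permuting the types. The gate property gives
\begin{equation}\label{eq:gate}
\ell(c)=\dist(R,\theta R)+2\dist(c,c')+\dist(\theta_Rc',c'),\qquad c\in R,\quad c'=\proj_{R'}c .
\end{equation}
If $R$ belongs to the facet $f$, then $R'$ is the building of the reductive quotient of the connected Bruhat--Tits group scheme of $f\cup\theta f$. The action of $\theta$ on this $k$-group induces $\theta_R$. So Lemma \ref{lem:finite} applies to $(R',\theta_R)$.

\begin{proposition}\label{prop:top}
Assume \textup{(Q)}, and let $R$ be a residue.
\begin{enumerate}
\item Any two chambers of $R^\tp$ are joined by a gallery in $R^\tp$.
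\item Suppose that $R$ has type $\{s,t\}$. Let $U_s,U_t$ be the spaces of functions on $R^\tp$ which are constant on $s$-panels, respectively $t$-panels. Then $\cos(U_s,U_t)\le\cos(\pi/m_{st})$, except possibly if $m_{st}=2$, $R'=R$ and $\theta_R$ exchanges the two types.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Rank one.} Let $\Pi$ be a panel with $q_1+1$ chambers. If $\Pi'$ is a chamber, then $|\Pi^\tp|=q_1$. If $\Pi'=\Pi$, then $\Pi^\tp$ is all of $\Pi$ or is the set of chambers moved by $\theta_\Pi\neq1$. By Lemma \ref{lem:finite}(1), in all cases
\begin{equation}\label{eq:panel}
|\Pi^\tp|\ge(1-q^{-1})q_1 .
\end{equation}

\emph{Rank two.} Put $m=m_{st}$. View $R$ as the edge set of a graph of diameter $m$ and girth $2m$, whose vertices are the panels. We first show:
\begin{equation}\label{eq:ascent}
\text{every $c\in R\setminus R^\tp$ is adjacent to a chamber of $R$ with larger $\ell$.}
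\end{equation}
If $R'=R$, this follows from Lemma \ref{lem:finite}(2). Otherwise we use \eqref{eq:gate}. If $c$ is not at maximal distance from $R'$, it has a neighbor further from $R'$ with the same projection. If $c$ is at maximal distance, then $R'$ must be a panel. In that case $c$ lies in a panel opposite to $R'$, which projects bijectively to $R'$ and hence meets $R^\tp$.

Let $m=2$. In the exceptional case, $R^\tp$ is a complete bipartite graph of valency at least $4$ with a perfect matching removed, and is connected. Otherwise \eqref{eq:gate} shows that $\ell$ is a sum of functions on the two factors of $R$. Then $R^\tp$ is a product, so it is connected and $\cos(U_s,U_t)=0$.

Let $m\ge3$. We claim that $R^\tp$ is the edge set of an induced subgraph. If $R'$ is a chamber, then $R^\tp$ consists of the opposite edges, which are those with both endpoints at distance $m-1$ from $R'$. If $R'$ is a panel, that is, a vertex, take the vertices at distance $m$ from it, together with those at distance $m-1$ whose geodesic to $R'$ ends with an edge of $(R')^\tp$. The edges between these vertices are exactly those of $R^\tp$.

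Suppose that $R'=R$. Put $n(e)=\dist(\theta_Re,e)$ and $n=\max n(e)$. If $0<n(e)<m$, the unique geodesic between the midpoints of $e$ and $\theta_Re$ is reversed by $\theta_R$. So $\theta_R$ moves one endpoint of $e$ by $n(e)-1$, and the other, the \emph{far} endpoint, by $n(e)+1$. There are three cases.
\begin{itemize}
\item If $n=0$, then $R^\tp=R$.
\item If $0<n<m$, then $n=m-1$, as otherwise another edge through a far endpoint would give $n+2$. So the far endpoint of an edge of $R^\tp$ is moved by $m$, and all edges through it lie in $R^\tp$. These endpoints all have the same type, by Lemma \ref{lem:finite}(2).
\item If $n=m$, then $e\in R^\tp$ if and only if both endpoints are moved by at least $m-1$.
\end{itemize}
In each case the claim holds.

A panel $\Pi$ which meets $R^\tp$ meets it in $\Pi^\tp$, so \eqref{eq:panel} bounds the valencies of this subgraph. Since $R$ is the building of a reductive $k$-group, $m\in\{3,4,6\}$ and $q_1,q_2$ are powers of $q$. For $G=\mathrm U(V)$, the possibilities for $(m;q_1,q_2)$ are $(3;q^2,q^2)$, $(4;q,q^2)$ and $(4;q^2,q^3)$. Lemma \ref{lem:polygon} now gives (2), and also (1) in rank two.

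\emph{Higher rank.} We argue as in \cite{GHM}. Join two chambers of $R^\tp$ by a gallery $(c_i)$ in $R$, and suppose that it leaves $R^\tp$. Let $c_j$ be the first chamber at which $\ell$ attains its minimum $h$ along the gallery. Choose a rank two residue $Q\subseteq R$ containing $c_{j-1},c_j,c_{j+1}$. As $\ell(c_{j-1})>h$, we have $\ell>h$ on $Q^\tp$. By \eqref{eq:ascent}, we can join $c_{j-1}$ and $c_{j+1}$ to $Q^\tp$ by galleries along which $\ell$ strictly increases. As $Q^\tp$ is connected, we can therefore replace $c_j$ by chambers with $\ell>h$. Repeating this moves the gallery into $R^\tp$.
\end{proof}

\subsection{Hecke operators and the relative Cartan decomposition}
The algebra $\cH$ has a basis $(T_\mu)_{\mu\in\Lambda^+}$, acting on $\cM$ by
\[
T_\mu[x']=\sum_{d(x',x)=\mu}[x].
\]
For hyperspecial points we have
\begin{equation}\label{eq:triangle}
d(x,x'')\preceq d(x,x')+d(x',x''),
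\end{equation}
and in case of equality $x'$ is determined by $x$, $x''$ and $d(x,x')$. This is the triangularity $T_\mu T_{\mu'}=T_{\mu+\mu'}+(\text{lower terms})$ of \cite[I, (4.4.4)]{BT}, applied to the adjoint group, which is transitive on hyperspecial vertices.

The vector $d(\theta x,\theta x')$ depends only on $d(x,x')$. Computing in the apartment of $A$ gives
\begin{equation}\label{eq:theta}
d(\theta x,\theta x')=d(x',x).
\end{equation}
For $y\in Y$, let $\cA_y$ be the unique apartment having $y$ and $\theta y$ at infinity. It is $\theta$-stable, and by \eqref{eq:theta} the involution $\theta$ acts on it as the reflection in a point $o_y$. In particular $H_y$ fixes $o_y$, so it is compact. Let $\phi_y\colon\fa\to\cA_y$ be the affine isomorphism which maps $C$ to the sector from $o_y$ to $y$ and satisfies $d(o_y,\phi_y(\lambda))=\lambda$ for $\lambda\in C$.

For split groups, compare the next statement with Delorme--S\'echerre \cite{DS}.

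\begin{proposition}\label{prop:cartan}
Every $x\in G/K$ has the form $\phi_y(\lambda)$ with $y\in Y$ and $\lambda\in C$.
\end{proposition}
\begin{proof}
Consider the Levi subgroups $M=P\cap\theta P$, with $P$ an $F$-parabolic opposite to $\theta P$, whose extended building contains $x$. One of them is $G$. Choose a minimal one. If it is a torus, then $x$ lies in some $\cA_y$. All chambers at infinity of $\cA_y$ belong to $Y$, so the result follows.

Suppose that $M$ is not a torus. The image $\bar x$ of $x$ in the building of $M_{\mathrm{ad}}$ is hyperspecial. It suffices to find a geodesic line through $\bar x$ which is reversed by $\theta$. Indeed, its ends define opposite proper parabolics $Q,\theta Q$ of $M$, and $Q\cap\theta Q$ contradicts minimality. If $\theta\bar x\ne\bar x$, we extend the segment $[\theta\bar x,\bar x]$ symmetrically.

Let $\theta\bar x=\bar x$. Over $\bar F$, the Borel subgroups opposite to their images form a nonempty open set, stable under $H(\bar F)$. The $H(\bar F)$-orbit of $P$ is open, because $\operatorname{Lie}H+\operatorname{Lie}P=\operatorname{Lie}G$. So $P$ contains such a Borel subgroup, and hence $\theta$ is nontrivial on $M_{\mathrm{ad}}$. Now $\theta$ acts on the reductive model of $M_{\mathrm{ad}}$ at $\bar x$. Since $p\neq2$, its $(-1)$-eigenspace on the Lie algebra is a nonzero direct summand. So $\theta$ is nontrivial on the special fiber, and by Lemma \ref{lem:finite}(1) on the link of $\bar x$.

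Choose a direction $\eta$ at $\bar x$ maximizing the angle between $\eta$ and $\theta\eta$. This angle is $\pi$, since otherwise we could extend the geodesic $[\theta\eta,\eta]$ symmetrically in the link. A ray in the direction $\eta$ and its image form the required line.
\end{proof}

\section{Explicit model of the universal module}\label{sec:model}
\subsection{Leading terms}
For $x\in G/K$ put
\[
\lambda(x)=\tfrac12d(\theta x,x),\qquad Y(x)=\{y\in Y\colon\phi_y(\lambda(x))=x\}.
\]
If $x=\phi_y(\lambda)$ with $\lambda\in C$, then $\lambda=\lambda(x)$ and $o_y$ is the midpoint of $[\theta x,x]$. So $Y(x)\ne\emptyset$ by Proposition \ref{prop:cartan}.

Give $[x]$ the degree $\hgt\lambda(x)\in\frac12\mathbb N$, and give $T_\mu$ the degree $\hgt\mu$. For the resulting filtrations, $\gr\cM=\cM$ as a representation of $H$. Moreover $\gr\cH=\C[\Lambda^+]\subseteq\C[\fa]$, where $T_\mu$ corresponds to the monomial $t^\mu$.

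\begin{proposition}\label{prop:leading}
The module $\cM$ is a filtered $\cH$-module. The map $[x]\mapsto1_{Y(x)}\otimes t^{\lambda(x)}$ is an $H$-equivariant $\C[\Lambda^+]$-linear embedding of $\gr\cM$ into $\C^Y\otimes\C[\fa]$.
\end{proposition}
\begin{proof}
Let $\lambda=\lambda(x')$ and $d(x',x)=\mu$. By \eqref{eq:triangle} and \eqref{eq:theta},
\[
d(\theta x,x')\preceq\mu+2\lambda,\qquad 2\lambda(x)\preceq d(\theta x,x')+\mu .
\]
So $\lambda(x)\preceq\lambda+\mu$. In case of equality both inequalities are equalities, and $x'$ is determined by $x$ and $\mu$. This forces $x'=\phi_y(\lambda)$ for every $y\in Y(x)$. Conversely, each $y\in Y(x')$ gives such a point $x=\phi_y(\lambda+\mu)$. Thus $Y(x')$ is the disjoint union of the sets $Y(x)$ over the leading terms $[x]$ of $T_\mu[x']$. This proves linearity. The map is injective because the sets $Y(x)$ with a given $\lambda(x)$ are nonempty and disjoint.
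\end{proof}

Call $y,y'\in Y$ \emph{equivalent} if $o_y=o_{y'}$ and $\phi_{y'}=g\phi_y$ for some $g\in G^0$. Each $Y(x)$ lies in one class. Indeed, the parahoric subgroup at $x$ is transitive on pairs consisting of an apartment through $x$ and one of its chambers at infinity.

Fix a class $Z$ and $y_0\in Z$. We identify $\fa$ with $\cA_{y_0}$ by $\phi_{y_0}$, so that $\theta$ acts on $\fa$ as $-1$.

\begin{lemma}\label{lem:extend}
Let $S\subseteq\fa$ be a sector with vertex $0$, and let $g\in G^0$ fix $0$. If $gS$ and $\theta gS$ have opposite germs at $0$, then $g|_S=\phi_y|_S$ for some $y\in Z$.
\end{lemma}
\begin{proof}
Two sectors with opposite germs at a common vertex lie in an apartment. Here it is $\cA_{y'}$, where $y'\in Y$ is the chamber at infinity of $gS$, and $o_{y'}=0$. Multiplying $g$ by an element of $G^0$ which fixes $gS$ pointwise, we may assume that $g\fa=\cA_{y'}$. Then $y=gy_0$ lies in $Z$ and $\phi_y=g|_\fa$.
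\end{proof}

Taking $S=C$, we see that $Z$ is cut out, in the orbit of $y_0$ under the stabilizer of $0$ in $G^0$, by a condition on germs at $0$. So $Z$ is compact and open in the flag manifold. The fibers of the maps $y\mapsto\phi_y(\lambda)$, for $\lambda\in C$, form a basis of its topology.

\subsection{A decomposition of $\cS(Z)$}
The walls of $\fa$ have the form $\{\alpha=\kappa\}$, with $\kappa$ in a discrete set $\Gamma_\alpha\subseteq\mathbb R$. Since $\theta$ preserves walls, $\Gamma_\alpha=-\Gamma_\alpha$. Let $D$ be the set of $z\in\fa$ such that, for all $\alpha$,
\[
\alpha(z)>\kappa\ \text{ for all negative }\kappa\in\Gamma_\alpha,\qquad\text{and}\qquad\alpha(z)\ge0\ \text{ if }0\in\Gamma_\alpha .
\]
This is a convex union of facets containing $C$. For $z\in D$ put
\[
\Inv(z)=\{(\alpha,\kappa)\colon\kappa\in\Gamma_\alpha,\ 0\le\kappa<\alpha(z)\}.
\]
This finite set depends only on the facet of $z$. Let $\cF(z)\subseteq\cS(Z)$ be the space of functions which factor through $y\mapsto\phi_y(z)$. This map has finite image, and the counting measure on the image gives an inner product on $\cF(z)$.

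Suppose that $z,z'\in D$ and $\Inv(z')\subseteq\Inv(z)$. Then $z'$ lies in every closed half-apartment containing $z$ and $-z$. So an element of $G^0$ fixing $\pm z$ also fixes $z'$. Since $\phi_y(-z)=\theta\phi_y(z)$, it follows that $\phi_y(z)$ determines $\phi_y(z')$, that is, $\cF(z')\subseteq\cF(z)$. We may therefore write $\cF(v)$ for $v$ in the poset $\mathcal P=\{\Inv(z)\colon z\in D\}$. Let $E_v$ be the orthogonal complement of $\sum_{v'\subsetneq v}\cF(v')$ in $\cF(v)$.

\begin{proposition}\label{prop:decomp}
Assume \textup{(Q)}. Then $\cF(v)=\bigoplus_{v'\subseteq v}E_{v'}$ for every $v\in\mathcal P$. Consequently $\cS(Z)=\bigoplus_{v\in\mathcal P}E_v$.
\end{proposition}
\begin{proof}
The second claim follows from the first, since $\cS(Z)$ is the directed union of the $\cF(v)$.

Write $v=\Inv(z)$. Replacing $z$ by $(1-\varepsilon)z$ for small $\varepsilon>0$, we may assume that every wall through $z$ passes through $0$. Let $a\subseteq D$ be the chamber which has $z$ in its closure and lies on the positive side of these walls. Let $I$ be the set of types of the walls of $a$ which contain $z$. Let $J\supseteq I$ be the set of types of the walls of $a$ which separate $a$ from $-a$.

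The set $J$ is the right descent set of $w=\delta(-a,a)$. So it generates a finite group $W_J$, and every wall of the $J$-residue of $a$ separates $a$ from $-a$. For $J'\subseteq J$, let $a_{J'}$ be the face of $a$ cut out by the walls in $J'$. Thus $z\in a_I$.

If a wall $\{\alpha=\kappa\}$ with $\kappa<0$ meets the closure of $a$, then $|\alpha|<|\kappa|$ on $a$, so this wall does not separate $a$ from $-a$. Hence all the $a_{J'}$ lie in $D$, and the walls in $J$ are exactly the walls of $a$ which occur in $\Inv(a)$. For $s\in J\setminus I$ put $v_s=\Inv(a_{I\cup\{s\}})\subsetneq v$.

\smallskip
\emph{Step 1. Every $v'\subsetneq v$ in $\mathcal P$ is contained in some $v_s$.}
Write $v'=\Inv(z')$, where again every wall through $z'$ passes through $0$. As $v'\subseteq v$ and $z'\in D$, the point $z'$ lies on all walls through $z$. It does not lie in $a_I$. Let $z''$ be the first point of the segment from $z$ to $z'$ outside $a_I$. It lies on a wall $\{\alpha=\kappa\}$ of $a$ of some type $s\notin I$.

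If $\alpha(z)<\kappa$, then $\kappa>0$ because $z\in D$. Then $\alpha(z')>\kappa$, which contradicts $v'\subseteq v$. So $\alpha(z')\le\kappa<\alpha(z)$, and $\kappa\ge0$ because $z'\in D$. Thus $s\in J$. The strict inequalities defining $v'$ hold at both $z$ and $z'$, hence at $z''$. Therefore $v'\subseteq\Inv(z'')\subseteq v_s$.

\smallskip
\emph{Step 2. Let $\Omega=\{\phi_y(a)\colon y\in Z\}$. If a residue $R$ of type $J'\subseteq J$ meets $\Omega$, then $R\cap\Omega=R^\tp$.}
All $c\in\Omega$ have $\delta(\theta c,c)=w$. Let $*$ denote the action of $\theta$ on types, so that $w^*=w^{-1}$. The elements of $J'$ are right descents of $w$, and those of $J'^*$ are left descents. So $w$ is the unique longest element of $W_{J'^*}wW_{J'}$, and
\[
R^\tp=\{c\in R\colon\delta(\theta c,c)=w\}\supseteq R\cap\Omega .
\]

Conversely, let $c\in R^\tp$, and choose $y\in Z$ with $\phi_y(a)\in R$. There is $g\in G^0$ with $ga=c$ and $g(-a)=\theta c$. It agrees with $\phi_y$ on $a_{J'}$ and on $-a_{J'}$, so it fixes $0$. Choose $z_0\in a$ at which no root vanishes, and let $S$ be the sector with vertex $0$ containing $z_0$. The elements $g$ and $\theta(g)$ of $G^0$ both map $-a$ to $\theta c$, so $g(-z_0)=\theta(gz_0)$. Thus $0$ is the midpoint of $gz_0$ and $\theta(gz_0)$, and the germs of $gS$ and $\theta gS$ are opposite. Lemma \ref{lem:extend} gives $y'\in Z$ with $\phi_{y'}(z_0)=gz_0$. Hence $c=\phi_{y'}(a)\in\Omega$.

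\smallskip
\emph{Step 3. Every relation among the $\cF(v_s)$ is a sum of elementary relations.}
Identify $\cF(a)$ with $\C^\Omega$. For $s\in J$, let $U_s$ be the subspace of functions constant on $s$-panels. The space $\cF(a_{J'})$ consists of the functions constant on $R\cap\Omega$ for each residue $R$ of type $J'$. By Step 2 and Proposition \ref{prop:top}(1),
\begin{equation}\label{eq:intersection}
\cF(a_{J'})=\bigcap_{s\in J'}U_s\qquad(J'\subseteq J).
\end{equation}
For distinct $s,t\in J$, the pair $(U_s,U_t)$ is an orthogonal direct sum of pairs as in Proposition \ref{prop:top}(2). The exceptional case does not occur. Indeed, if $R'=R$ and $\phi_y(a)\in R$, then $\theta_R$ acts on the chambers of $R$ in $\cA_y$ as a half turn, which preserves types when $m_{st}=2$. So $\cos(U_s,U_t)\le\cos(\pi/m_{st})$. The matrix $(-\cos(\pi/m_{st}))_{s,t\in J}$ is positive definite because $W_J$ is finite. As $\cF(v_s)=U_I\cap U_s$, Lemma \ref{lem:angles} applies.

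\smallskip
\emph{Step 4. Conclusion.}
We use induction on $|v|$. The decompositions of the $\cF(v_s)$ define the first of the maps
\[
\bigoplus_{s\in J\setminus I}\cF(v_s)\longrightarrow\bigoplus_{v'\subsetneq v}E_{v'}\longrightarrow\cF(v),
\]
where both direct sums are external. The first map is surjective by Step 1. By \eqref{eq:intersection} we have $\cF(v_s)\cap\cF(v_t)=\cF(a_{I\cup\{s,t\}})$, which by induction is a sum of spaces $E_{v'}$ with $v'\subseteq v_s\cap v_t$. So the first map kills the elementary relations. By Step 3 it kills the kernel of the composite. Hence the second map is injective. Its image is $\sum_{v'\subsetneq v}\cF(v')$, of which $E_v$ is a complement.
\end{proof}

\subsection{The isomorphism}
\begin{theorem}\label{thm:main}
Let $(G,H)$ have maximal rank and assume \textup{(Q)}. Then there is an $H$-equivariant isomorphism of $\cH$-modules $\cS(Y)\otimes\cH\simeq\cM$.
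\end{theorem}
\begin{proof}
First let $G$ be connected and satisfy (H1). We now let the class $Z$ vary and write $\cF_Z$ and $E_{Z,v}$. The set $\Lambda_Z=\phi_y^{-1}(G/K)$ is a coset of $\Lambda$, independent of $y\in Z$.

If $\lambda\in C$ is a special point, then $\alpha(\lambda)\in\Gamma_\alpha$ for all $\alpha$. So for $v=\Inv(z)$,
\[
v\subseteq\Inv(\lambda)\iff\alpha(z)\le\alpha(\lambda)\text{ for all }\alpha\iff\lambda\in z+C .
\]
Put $\Lambda_{Z,v}=\Lambda_Z\cap C\cap(z+C)$. Propositions \ref{prop:leading} and \ref{prop:decomp} give
\begin{equation}\label{eq:graded}
\gr\cM=\bigoplus_Z\bigoplus_{\lambda\in\Lambda_Z\cap C}\cF_Z(\lambda)\otimes t^\lambda=\bigoplus_{Z,v}E_{Z,v}\otimes\C[\Lambda_{Z,v}],\qquad\cS(Y)=\bigoplus_{Z,v}E_{Z,v}.
\end{equation}
The construction of the spaces $E_{Z,v}$ involves no choices. Thus $hE_{Z,v}=E_{hZ,v}$ and $\Lambda_{hZ,v}=\Lambda_{Z,v}$ for $h\in H$.

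Assume (H2). Then $C=\mathbb R_{\ge0}^a\times\mathbb R^b$ in a basis of $\Lambda$, so $\Lambda_{Z,v}=\lambda_{Z,v}+\Lambda^+$. We choose the point $\lambda_{Z,v}$ to depend only on the set $\Lambda_{Z,v}$. Define an $H$-equivariant map
\[
\iota\colon\cS(Y)\to\gr\cM=\cM,\qquad e\mapsto e\otimes t^{\lambda_{Z,v}}\quad(e\in E_{Z,v}).
\]
Give $E_{Z,v}$ the degree $\hgt\lambda_{Z,v}$. The map $e\otimes T\mapsto T\iota(e)$ from $\cS(Y)\otimes\cH$ to $\cM$ is $H$-equivariant, $\cH$-linear and filtered. By \eqref{eq:graded} it is an isomorphism on graded pieces. Since the degrees lie in $\frac12\mathbb N$, it is an isomorphism.

For pairs of Friedberg--Jacquet type, (H1) holds. Indeed, $V$ contains the split space $V_2\oplus(-V_2)$, so by Witt cancellation there is an isometric embedding $j\colon-V_2\to V_1$. If $(e_i)$ is an orthogonal basis of $V_2$, then $\theta$ exchanges the isotropic lines spanned by $je_i\pm e_i$, and inverts the corresponding maximal split torus. The groups $\mathrm U(V)$ and $\mathrm{SO}(2r+1)$ satisfy (H2). The case of $\mathrm O(2r+1)=\mathrm{SO}(2r+1)\times\{\pm1\}$ follows, as $-1$ acts trivially on both sides.

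It remains to treat $G=\mathrm O(2r)$ with $r\ge2$. Here $\cM$ is also the universal module of $\mathrm{SO}(2r)$. So \eqref{eq:graded} holds, with $Y$ replaced by the set $Y_0$ of Borel subgroups opposite to their images. A Borel subgroup stabilizes two complete isotropic flags, one for each family of Lagrangians. Hence $\cS(Y)=\cS(Y_0)\otimes(1\oplus\det)$.

Let $\tau$ be the diagram automorphism induced by $\mathrm O(2r)$. Let $t_1,\dots,t_{r-2},t_+,t_-$ be the monomials of the fundamental coweights, so that $\tau$ exchanges $t_+$ and $t_-$, and put $u_\pm=t_+\pm t_-$. An element $h\in H$ of determinant $-1$ acts on \eqref{eq:graded} as $h\otimes\tau$, and maps $E_{Z,v}$ to $E_{hZ,\tau v}$. The algebra $\cH$ is spanned by the operators $T_\mu+T_{\tau\mu}$, so
\[
\gr\cH=\C[t_1,\dots,t_{r-2},u_+^2,u_-^2].
\]
The special points of $C\cap(z+C)$ form a translate of the monoid of dominant coweights. Let $\lambda_{Z,v}$ now denote its vertex. Then $t^{-\lambda_{Z,v}}\C[\Lambda_{Z,v}]$ is the part of $\C[t_1,\dots,t_{r-2},u_+,u_-]$ whose total degree in $u_+,u_-$ is even, or the part where it is odd. It is free over $\gr\cH$, with basis $(1,u_+u_-)$ or $(u_+,u_-)$ respectively. In both cases $\tau$ fixes the first basis element and negates the second. These bases define an $H$-equivariant map $\iota\colon\cS(Y_0)\otimes(1\oplus\det)\to\cM$, and we conclude as before.
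\end{proof}

\section{Applications}\label{sec:appl}
Except in Remark \ref{rem:ram}, the pair $(G,H)$ has maximal rank and (Q) holds.

\subsection{Spherical functions with coefficients}
\begin{corollary}\label{cor:free}
For every smooth representation $\sigma$ of $H$, we have $\cS(X/K,\sigma)\simeq\bigoplus_{y\in H\backslash Y}\sigma^{H_y}\otimes\cH$, functorially in $\sigma$.
\end{corollary}
\begin{proof}
The space $\cS(X/K,\sigma)$ consists of the $H$-equivariant functions $G/K\to\sigma$ supported on finitely many orbits. As $H$ is unimodular and acts on $G/K$ with compact open stabilizers, integration over $H$ identifies the coinvariants $(\sigma\otimes\cM)_H$ with this space, compatibly with $\cH$. By Theorem \ref{thm:main}, the coinvariants are $(\sigma\otimes\cS(Y))_H\otimes\cH$. Finally, $\cS(Y)=\bigoplus_{y\in H\backslash Y}\cS(H/H_y)$ and $(\sigma\otimes\cS(H/H_y))_H\simeq\sigma_{H_y}\simeq\sigma^{H_y}$.
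\end{proof}

\begin{proposition}\label{prop:FJ}
For a pair of Friedberg--Jacquet type, $H\backslash Y$ is the set of sequences of $r$ isometry classes of lines whose orthogonal sum is isometric to $V_2$. The group $H_y$ is the group $\mathrm U(1)^r$ or $\mathrm O(1)^r$ of these lines, embedded diagonally in $H$. If $\dim V=2r+1$, it has one more factor, acting on a line of $V_1$.
\end{proposition}
\begin{proof}
Let $(L_i)\in Y$. Since $L_r\cap\theta L_r=0$, the space $L_r$ is the graph of a map $j\colon V_2\to V_1$. Isotropy means that $j$ multiplies the form by $-1$. The space $L_i$ is the graph of $j$ over a subspace $L_i'\subseteq V_2$. Up to sign, the pairing between $L_i$ and $\theta L_i$ is twice the form on $L'_i$. So $Y$ is the set of pairs consisting of such a map $j$ and a complete flag of nondegenerate subspaces of $V_2$. Now apply Witt's theorem.
\end{proof}

In the unitary case there are $2^{r-1}$ orbits. In the orthogonal case, the numbers of orbits add up to $4^{r-1}$ as $V_2$ runs through the spaces of a given discriminant. For $\sigma=1$, summing over all $V_2$ recovers the ranks $2^r$ and $4^r$ of \cite[Corollary 5.1.4]{CZ1}. As another example, let $G=\mathrm U(2r)$ and $\sigma=(\eta_1\circ\det)\boxtimes(\eta_2\circ\det)$, with $\eta_1,\eta_2$ of arbitrary conductor. Then $\cS(X/K,\sigma)$ is free of rank $2^{r-1}$ if $\eta_1\eta_2=1$, and is zero otherwise.

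\subsection{Restriction of unramified representations}
\begin{corollary}\label{cor:proj}
Let $\pi=\cM\otimes_{\cH}\chi$ for a character $\chi$ of $\cH$, or let $\pi$ be an unramified principal series generated by its $K$-fixed vector. Then $\pi|_H\simeq\cS(Y)$. This is a projective smooth representation, so $\operatorname{Ext}^i_H(\pi,\sigma)=0$ for all $i>0$ and all smooth $\sigma$.
\end{corollary}
\begin{proof}
As $H_y$ is compact, $\cS(H/H_y)$ is a direct summand of the projective representation $\cS(H)$. So $\cS(Y)$ is projective, and the first case follows from Theorem \ref{thm:main}.

In the second case there is a surjection $\cM\otimes_\cH\chi\to\pi$ for some $\chi$. Let $W=N_G(A)/Z_G(A)$. The Iwahori invariants of $\cM$ are isomorphic to $\C[\Lambda]$ as a module over $\cH=\C[\Lambda]^W$; see \cite{HKP}. This module is locally free of rank $|W|$, since $\cH$ is regular and $\C[\Lambda]$ is Cohen--Macaulay. So both sides of the surjection have Iwahori invariants of dimension $|W|$. Its kernel is generated by its Iwahori invariants \cite{Bor}, hence is zero.
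\end{proof}

\begin{remark}\label{rem:ram}
Freeness can fail for ramified groups. Let $E/F$ be a ramified quadratic extension, $G=\mathrm{PGL}_2(E)$, $K=\mathrm{PGL}_2(\mathcal O_E)$ and $H=\mathrm{PGL}_2(F)$. Conditions (H1) and (H2) hold. The tree of $G$ contains the barycentric subdivision of the tree of $H$, and all neighbors of an original vertex are midpoints. Let $f$ be $\pm1$ on the original vertices according to parity, and $0$ elsewhere. Then $f$ is a nonzero element of $\cS(X/K,\eta\circ\det)$, where $\eta$ is the unramified quadratic character, and the adjacency operator kills it.
\end{remark}

\begin{thebibliography}{GHM}
\bibitem[AB]{AB} P.~Abramenko and K.~Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.
\bibitem[AS]{AS} A.~Aizenbud and E.~Sayag, \emph{A short proof of Hironaka's theorem on freeness of some Hecke modules}, arXiv:1709.08214.
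\bibitem[BO]{BO} J.~Bella\"iche and A.~Otwinowska, \emph{Platitude du module universel pour $\mathrm{GL}_3$ en caract\'eristique non banale}, Bull. Soc. Math. France 131 (2003).
\bibitem[Boi]{Boi} P.~Boisseau, \emph{Distinction of unramified representations and relative Langlands duality}, arXiv:2612.33428.
\bibitem[Bor]{Bor} A.~Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976).
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES 41 (1972) and 60 (1984).
\bibitem[Ch]{Ch} K.~Y.~Chan, \emph{Homological branching law for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: projectivity and indecomposability}, Invent. Math. 225 (2021).
\bibitem[CS]{CS} K.~Y.~Chan and G.~Savin, \emph{Bernstein--Zelevinsky derivatives, branching rules and Hecke algebras}, arXiv:1605.05130.
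\bibitem[CZ1]{CZ1} M.~Corato-Zanarella, \emph{Spherical functions on symmetric spaces of Friedberg--Jacquet type}, arXiv:2311.00148.
\bibitem[CZ2]{CZ2} M.~Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147.
\bibitem[DS]{DS} P.~Delorme and V.~S\'echerre, \emph{An analogue of the Cartan decomposition for $p$-adic symmetric spaces of split $p$-adic reductive groups}, Pacific J. Math. 251 (2011).
\bibitem[DGM]{DGM} A.~Devillers, R.~Gramlich and B.~M\"uhlherr, \emph{The sphericity of the complex of nondegenerate subspaces}, J. London Math. Soc. 79 (2009).
\bibitem[DJ]{DJ} J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).
\bibitem[FH]{FH} W.~Feit and G.~Higman, \emph{The nonexistence of certain generalized polygons}, J. Algebra 1 (1964).
\bibitem[GHM]{GHM} R.~Gramlich, M.~Horn and B.~M\"uhlherr, \emph{Abstract involutions of algebraic groups and of Kac--Moody groups}, J. Group Theory 14 (2011).
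\bibitem[GO]{GO} Z.~Grinbaum-Reizis and I.~Oppenheim, \emph{Curvature criterion for vanishing of group cohomology}, Groups Geom. Dyn. 16 (2022), 843--862.
\bibitem[HKP]{HKP} T.~Haines, R.~Kottwitz and A.~Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010). For non-split groups see also R.~Boumasmoud, arXiv:2106.12500.
\bibitem[HK]{HK} Y.~Hironaka and Y.~Komori, \emph{Spherical functions on the space of $p$-adic unitary hermitian matrices I, II}, Int. J. Number Theory 10 (2014), 513--558, and Comment. Math. Univ. St. Pauli 63 (2014), 47--78.
\bibitem[Ka]{Ka} M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011); arXiv:0911.1983.
\bibitem[RS]{RS} R.~W.~Richardson and T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[Sa1]{Sa1} Y.~Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compos. Math. 144 (2008).
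\bibitem[Sa2]{Sa2} Y.~Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013), 1291--1381.
\end{thebibliography}

\end{document}
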